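\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[A Short Proof of Generic Continuous Spectrum]{A Short Proof of the Boshernitzan--Damanik Theorem on Generic Continuous Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boshernitzan and Damanik showed that, over a minimal homeomorphism
with the topological or metric repetition property, a generic
continuous sampling function produces Gordon potentials on a set of
phases that is residual or of full measure, respectively. We derive
both results from one short covering argument, which does not use the
Rokhlin--Halmos lemma. The argument also shows that slightly more than
three approximate periods suffice, where the repetition property asks
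for arbitrarily many.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an infinite compact metric space and let $T$ be a
minimal homeomorphism of $\Omega$. Thus all orbits are dense and none
is periodic. A function $f$ in the space $C(\Omega)$ of continuous
real-valued functions, which carries the uniform norm, determines
potentials
$$
V_\omega(n) = f(T^n \omega), \quad \omega \in \Omega, \; n \in \Z,
$$
and Schr\"odinger operators in $\ell^2(\Z)$,
$$
(H_\omega \psi)(n) = \psi(n+1) + \psi(n-1) + V_\omega(n) \psi(n).
$$
This paper is concerned with the spectral type of $H_\omega$ for
generic $f$. Avila and Damanik \cite{ad} proved that there is then no
absolutely continuous spectrum, almost surely with respect to a given
ergodic measure. Boshernitzan and Damanik \cite{bd} ruled out
eigenvalues under a recurrence assumption on $T$. Our purpose is to
give a simpler proof of the latter result.

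Eigenvalues are excluded by means of the following notion. We call a
bounded $V : \Z \to \R$ a Gordon potential if, for some sequence of
positive integers $q_k \to \infty$,
\begin{equation}\label{gordon}
|V(n) - V(n \pm q_k)| \le k^{-q_k} \quad \text{for } k \ge 1, \;
1 \le n \le q_k, \text{ and both signs}.
\end{equation}
Gordon's lemma states that a Schr\"odinger operator with such a
potential has no eigenvalues; see \cite{cfks,dp,g}. The recurrence
assumptions of \cite{bd} are as follows.

\begin{definition}
For $r > 0$, let $P_r$ consist of those $\omega \in \Omega$ for which,
given any $\delta > 0$, one can find an integer $q \ge 1$ with
\begin{equation}\label{rep}
\mathrm{dist}(T^n \omega , T^{n+q} \omega) < \delta \quad
\text{for all integers } 0 \le n \le rq.
\end{equation}
Put $P = \bigcap_{r > 0} P_r$. The topological repetition property
{\rm (TRP)} is the condition $P \not= \emptyset$. Given a $T$-ergodic
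Borel probability measure $\mu$, the metric repetition property
{\rm (MRP)} is the condition $\mu(P) > 0$.
\end{definition}

The sets $P_r$ and $P$ are $G_\delta$ sets; the latter is called
$PRP(\Omega,T)$ in \cite{bd}. We will prove the two main theorems of
that paper.

\begin{theorem}[Boshernitzan--Damanik]\label{topthm}
If {\rm (TRP)} holds, then for all $f$ in a residual subset of
$C(\Omega)$, the set of $\omega$ for which $V_\omega$ is a Gordon
potential is residual in $\Omega$.
\end{theorem}

\begin{theorem}[Boshernitzan--Damanik]\label{metthm}
If {\rm (MRP)} holds for the ergodic measure $\mu$, then for all $f$
in a residual subset of $C(\Omega)$, $V_\omega$ is a Gordon potential
for $\mu$-almost every $\omega$.
\end{theorem}

Both theorems apply to all minimal shifts on the torus $\T^d$, and to
the skew-shift $(\omega_1,\omega_2) \mapsto (\omega_1 + 2\alpha,
\omega_1 + \omega_2)$ when $\alpha$ is irrational with unbounded
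partial quotients \cite[Theorems~3 and 4]{bd}. Ong \cite{o} adapted
the original proofs to CMV matrices. Silva Barbosa and \'Alvarez
Bilbao \cite{sa} studied Theorem~\ref{topthm} without minimality, but
did not treat Theorem~\ref{metthm}. We are not aware of an earlier
proof of Theorem~\ref{metthm} that departs from the original one.

Theorem~\ref{metthm} is the harder of the two. The period $q$ in
\eqref{rep} varies with $\omega$, and the orbit segments along which
one wants to make $f$ periodic overlap. In \cite{bd} this is resolved
by tiling almost all of $\Omega$ with such segments. At each of an
inductively chosen sequence of scales, a Rokhlin tower is cut into thin
columns, each column is parsed into runs, and the runs are regrouped
into arithmetic progressions of small diameter. The measure lost in
these steps has to be estimated, and the proof ends with the
Borel--Cantelli lemma.

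We avoid the tiling. A slightly strengthened Gordon condition defines
a $T$-invariant set, so it is enough to make $f$ periodic on a
\emph{fixed fraction} of $\Omega$. Such a fraction is obtained by
giving priority to the longest segments, which takes one formula,
\eqref{select}, and one union bound. The construction involves a single
scale, and the same proposition yields both theorems. Its proof uses
only basic measure theory and the Tietze extension theorem.

The ingredients have the following origins. The plan of making $f$
exactly periodic along compact towers and applying Baire's theorem is
that of \cite{bd}. Selecting the longest segments first is the Vitali
covering argument, as used by Wiener \cite{w}, and the recursion that
implements it is modeled on Krieger's marker lemma \cite{kr}. That a
uniform positive lower bound on the measure of the repetitions suffices
to exclude eigenvalues almost surely is familiar for potentials taking
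finitely many values; see Kaminaga \cite{ka} and Damanik \cite{d}. It
is also remarked in \cite{bd} that positive measure is enough to
determine the almost sure spectral type.

Section~\ref{secproof} contains the complete proofs of
Theorems~\ref{topthm} and \ref{metthm}. In Section~\ref{secext} we
adjust the constants in the argument, first to weaken the hypothesis
and then to strengthen the conclusion.

\section{From Repetitions to Gordon Potentials}\label{secproof}

We use minimality in the following form. If $W \subseteq \Omega$ is
open and non-empty, its translates cover $\Omega$, so by compactness
\begin{equation}\label{minimal}
\Omega = \bigcup_{|j| \le m} T^j W \quad \text{for some } m.
\end{equation}
In particular, every invariant probability measure gives $W$ positive
mass.

For $f \in C(\Omega)$ and $k \ge 1$, let $U_k(f)$ be the open set of
all $\omega \in \Omega$ such that, for some integer $q \ge k$,
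\begin{equation}\label{udef}
|f(T^{n+q} \omega) - f(T^n \omega)| < k^{-q} \quad \text{for }
|n| \le q + k.
\end{equation}
Let $\Omega_f = \bigcap_{k \ge 1} U_k(f)$. If $\omega \in \Omega_f$,
then $V_\omega$ is a Gordon potential, since \eqref{gordon} only
requires the range $-q < n \le q$ in \eqref{udef}. The extra margin
$k$ gives
\begin{equation}\label{nest}
T^j U_{k+m}(f) \subseteq U_k(f) \quad \text{for } |j| \le m.
\end{equation}
Hence the sets $U_k(f)$ decrease with $k$, and $T \Omega_f = \Omega_f$.

\begin{prop}\label{mainprop}
Assume $P \not= \emptyset$, and let $\mu$ be any $T$-invariant Borel
probability measure. Then, for each $k \ge 1$, the set
$$
\mathcal{F}_k = \{ f \in C(\Omega) : \mu(U_k(f)) > \mu(P)/24 \}
$$
is open and dense in $C(\Omega)$.
\end{prop}

\begin{proof}
If $f_j \to f$, each point of $U_k(f)$ lies in $U_k(f_j)$ for all large
$j$. Thus $\mu(U_k(f)) \le \liminf_j \mu(U_k(f_j))$ by Fatou's lemma,
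and $\mathcal{F}_k$ is open.

To prove density, fix $f \in C(\Omega)$ and $\varepsilon > 0$. For each
$\omega \in P$, there are an integer $q \ge k$ and an open set
$B \ni \omega$ such that
\begin{gather}
|f(T^{n+q} x) - f(T^n x)| < \varepsilon \quad \text{for } x \in B, \;
0 \le n < 5q, \label{close} \\
B, TB, \ldots, T^{6q-1} B \text{ are pairwise disjoint}.
\label{tower}
\end{gather}
Indeed, take $q$ from \eqref{rep} with $r = 5$ and $\delta$ small. Then
the inequalities \eqref{close} hold at $x = \omega$ because $f$ is
uniformly continuous, and $q \ge k$ because $\omega$ is not periodic.
As the points $T^n \omega$ are distinct, any small enough ball $B$
around $\omega$ will do.

Countably many of these sets $B$ cover $P$. The measure of their union
is positive and at least $\mu(P)$. We can therefore pick finitely many,
$B_1, \ldots, B_N$, with $\mu(\bigcup_i B_i) > \mu(P)/2$. Number them
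so that the associated integers satisfy $q_1 \ge \cdots \ge q_N$, and
define Borel sets $A_1, \ldots, A_N$ successively by
\begin{equation}\label{select}
A_i = B_i \setminus \bigcup_{j < i} \; \bigcup_{|n| < 6 q_j} T^n A_j.
\end{equation}
The sets $T^n A_i$, $1 \le i \le N$, $0 \le n < 6q_i$, are pairwise
disjoint. For a single $i$, this follows from \eqref{tower}. If
$T^n A_i$ met $T^{n'} A_j$ with $j < i$, then $A_i$ would meet
$T^{n'-n} A_j$, where $|n' - n| < 6 q_j$ since $q_i \le q_j$; this
contradicts \eqref{select}.

Also by \eqref{select}, each $B_i$ is contained in
$\bigcup_{j \le i} \bigcup_{|n| < 6q_j} T^n A_j$. Hence
$\mu(P)/2 < \sum_i 12 q_i \, \mu(A_i)$, and by inner regularity there
are compact sets $K_i \subseteq A_i$ with
\begin{equation}\label{mass}
\sum_{i=1}^N q_i \, \mu(K_i) > \mu(P)/24.
\end{equation}

On the finitely many disjoint compact sets $T^n K_i$, define a
continuous function $h$ by
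\begin{equation}\label{hdef}
h(T^n x) = f(T^{\, n \bmod q_i} x) - f(T^n x), \quad x \in K_i, \;
0 \le n < 6 q_i,
\end{equation}
where $n \bmod q_i \in \{0, \ldots, q_i - 1\}$. Applying \eqref{close}
at most five times gives $|h| \le 5 \varepsilon$. By Tietze's theorem,
$h$ extends continuously to $\Omega$ with the same bound. Put
$g = f + h$.

For $x \in K_i$, the finite sequence $g(T^n x)$, $0 \le n < 6q_i$, is
$q_i$-periodic. If $2 q_i \le m < 3 q_i$ and $|n| \le q_i + k \le 2q_i$,
then $m + n$ and $m + n + q_i$ both lie in $[0, 6q_i)$. Therefore,
\begin{equation}\label{levels}
T^m K_i \subseteq U_k(g) \quad \text{for } 2 q_i \le m < 3 q_i.
\end{equation}
These sets are disjoint, so $\mu(U_k(g)) \ge \sum_i q_i \, \mu(K_i)$.
By \eqref{mass}, $g \in \mathcal{F}_k$. Since
$\|g - f\|_\infty \le 5 \varepsilon$, this proves density.
\end{proof}

By Baire's theorem, $\mathcal{F} = \bigcap_{k \ge 1} \mathcal{F}_k$ is a
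dense $G_\delta$ set. It serves for both theorems.

\begin{proof}[Proof of Theorem~\ref{topthm}]
Apply Proposition~\ref{mainprop} with any invariant Borel probability
measure; one exists by the Krylov--Bogolyubov theorem. For
$f \in \mathcal{F}$, all the sets $U_k(f)$ have positive measure and so
are non-empty. Given $k$ and a non-empty open set $W$, take $m$ as in
\eqref{minimal} and $\omega \in U_{k+m}(f)$. Some $T^j \omega$ with
$|j| \le m$ lies in $W$, and it lies in $U_k(f)$ by \eqref{nest}. Thus
each of the open sets $U_k(f)$ is dense, and $\Omega_f$ is residual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{metthm}]
Apply Proposition~\ref{mainprop} with the given $\mu$. For
$f \in \mathcal{F}$,
$$
\mu(\Omega_f) = \lim_{k \to \infty} \mu(U_k(f)) \ge \mu(P)/24 > 0.
$$
Since $\Omega_f$ is invariant and $\mu$ is ergodic,
$\mu(\Omega_f) = 1$.
\end{proof}

\section{Extensions and Comments}\label{secext}

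\subsection{A Fixed Number of Repetitions}

The proof of Theorem~\ref{metthm} in \cite{bd} lets $r$ tend to
infinity, so that the ends of each run become negligible. Above we only
used $r = 5$. In fact, any $r > 2$ is enough. This corresponds to just
over the three periods that appear in \eqref{gordon}.

\begin{theorem}\label{fixedthm}
Fix $r > 2$. The conclusion of Theorem~\ref{topthm} holds if
$P_r \not= \emptyset$. The conclusion of Theorem~\ref{metthm} holds if
$\mu$ is ergodic and $\mu(P_r) > 0$.
\end{theorem}

\begin{proof}
Since $P_r$ decreases with $r$, we may assume $r \le 3$. Follow the
proof of Proposition~\ref{mainprop} with $P_r$ in place of $P$. Take
$\delta$ so small that $q \ge 4k/(r-2)$, and require \eqref{close} only
for $0 \le n \le rq$. The steps leading to \eqref{mass} are unchanged.
Use \eqref{hdef} only for $0 \le n \le (r+1) q_i$. The inclusion in
\eqref{levels} then holds for $q_i + k \le m \le (r-1) q_i - k$. The
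number of such integers $m$ is at least
$(r-2) q_i - 2k \ge (r-2) q_i/2$. So the proposition holds with
$(r-2) \mu(P_r)/48$ in place of $\mu(P)/24$, and the two conclusions
follow from it as before.
\end{proof}

\noindent\textit{Example.} The hypotheses of Theorem~\ref{fixedthm} are
strictly weaker than (TRP) and (MRP). Let $T$ be the left shift on the
Fibonacci subshift $\Omega$, and let $\mu$ be its invariant probability
measure. We use two known facts. The supremum of $|w|/q$ over all
subwords $w$ and periods $q$ of $w$ is $(5 + \sqrt{5})/2 = 3.618\ldots$
\cite{mp}. Moreover, there is an integer $C$ such that each subword $w$
occurs in every subword of length $C|w|$ \cite{dhs}.

By the first fact, $P_3 = \emptyset$, so even (TRP) fails. Since the
supremum is irrational, there are also infinitely many $q \ge 100$ for
which some subword $w$ has period $q$ and $3.6 q \le |w| < 4q$. For
such $q$, let
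$$
E_q = \{ \omega \in \Omega : \omega_n = \omega_{n+q} \text{ for }
-0.03 q \le n \le 2.53 q \}.
$$
If $w$ occurs in $\omega$ starting at position $0$, then
$T^m \omega \in E_q$ for $0.03 q \le m \le 0.06 q$. By the second fact,
every orbit segment of length $4Cq$ thus visits $E_q$ at least $0.02 q$
times, and integration gives $\mu(E_q) \ge 1/(200 C)$. A point that
lies in infinitely many $E_q$ belongs to $P_{5/2}$. Hence
$\mu(P_{5/2}) > 0$.

\subsection{Stronger Gordon Conditions}

Boshernitzan and Damanik point out that their construction can produce
more periods and smaller errors than \eqref{gordon} demands. The same
is true of ours. Given any function $\eta : \Z_+ \to (0,\infty)$,
replace \eqref{udef} by
$$
|f(T^{n+q} \omega) - f(T^n \omega)| < \eta(q) \quad \text{for }
|n| \le kq.
$$
Then \eqref{nest} remains valid, because $(k+m)q \ge kq + m$. In the
proof of Proposition~\ref{mainprop}, require \eqref{close} for
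$0 \le n < 6kq$, and replace the constant $6$ by $6k$ in \eqref{tower},
\eqref{select}, and \eqref{hdef}. This gives
$|h| \le 6k \varepsilon$ and $\sum_i k q_i \, \mu(K_i) > \mu(P)/24$,
and the inclusion in \eqref{levels} holds for $2k q_i \le m < 3k q_i$.
So the proposition holds with the same constant. Consequently,
Theorems~\ref{topthm} and \ref{metthm} remain true with the Gordon
property replaced by the following one: for every $k \ge 1$, there is
$q \ge k$ such that $|V_\omega(n+q) - V_\omega(n)| < \eta(q)$ for
$|n| \le kq$.

\end{document}
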